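\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tf}{\tilde f}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Photon sphere instability of quantum spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Black hole ringdown has been proposed as a probe of noncommutative spacetime, and quasinormal frequencies computed in the Regge-Wheeler gauge suggest that the noncommutative Schwarzschild black hole is stable. We test this by studying the initial value problem for all axial components of the twisted Einstein equation, to all orders in the noncommutativity parameter and without fixing a gauge. We prove that the black hole is linearly unstable for every nonzero value of the parameter. In an arbitrarily short time, a perturbation of multipole $\ell$ can be amplified at the photon sphere by a factor $\exp(c\,\ell^{1/3})$, and an upper bound shows that the exponent $1/3$ is exact. The growth appears in the classically gauge invariant amplitude, makes the initial value problem ill posed for smooth data, and persists for generic radial profiles of the twist.
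\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves from merging black holes \cite{ligo} give access to the strong field regime, and one may hope to find in them traces of a quantum structure of spacetime. Noncommutative (NC) geometry is a well motivated model of such a structure \cite{dfr}, and a Drinfeld twist provides it with a connection and a curvature \cite{as1,as2}. Before the ringdown of a black hole is used to test a model of this kind, one needs to know that small perturbations stay small. For the Schwarzschild solution of general relativity this question was raised by Regge and Wheeler \cite{rw} and is now settled at the linear level \cite{dhr}.

Our purpose is to decide the same question for the NC Einstein equation proposed by Herceg, Juri\'c, Samsarov, Smoli\'c and Gupta \cite{probe,metric}. They obtained the first order correction to the Regge-Wheeler potential for a twist in the radial and azimuthal directions. From the WKB values of the fundamental quasinormal mode (QNM) frequencies they concluded that the black hole is stable under axial perturbations. Later work treated the polar sector and higher WKB orders \cite{polar}, the near horizon region \cite{near}, and slow rotation with a time-radius twist \cite{kerr}. Closest to the present paper is \cite{nonpert}, where the $\star$-products were summed by means of Bopp shifts and the axial potential was found to all orders. We take that summation from there.

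In these works the axial amplitude $h_2$ on the sphere is set to zero, as in the classical Regge-Wheeler gauge, and the evidence for stability comes from individual frequencies of one master equation. However, a twisted Einstein tensor need not obey the contracted Bianchi identity, as Ohl and Schenkel pointed out \cite{os}, so the classical gauge freedom cannot be taken for granted. Moreover, the spectrum of a non-self-adjoint problem need not control its evolution \cite{davies,dsz}. We therefore keep $h_2$ and work with the evolution itself.

We obtain three results. First, for every nonzero NC parameter there are exact axial solutions whose initial data are of size $\exp(-c\,\ell^{1/3})$ with all their derivatives, and whose Regge-Wheeler amplitude reaches $\exp(c\,\ell^{1/3})$ within a prescribed, arbitrarily short time. The stability inferred in \cite{probe} thus fails for the complete equation. Second, no solution in the class considered is amplified by more than $\exp(C\ell^{1/3})$, so the exponent is exact. Third, the same happens for a generic radial profile in the family of radius-angle twists of \cite{nonpert}. The lower bound combines two known methods: localized approximate modes of non-self-adjoint operators \cite{davies,dsz,dencker}, and the use of growing asymptotic solutions to disprove well-posedness \cite{lax,ip}.

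In Sec.~\ref{geom} we linearize the NC Einstein equation, and in Sec.~\ref{axial} we bring its axial part to the form of an evolution system. The main theorem is stated in Sec.~\ref{growth}, where the growing solutions are constructed. Section~\ref{upper} gives the upper bound and Sec.~\ref{other} treats other twists. We use units in which the Schwarzschild radius is $R=1$.

\section{NC differential geometry}
\label{geom}

Let $\varrho$ be the area radius of the Schwarzschild metric. We consider the twist
\begin{equation}\label{twist}
\mathcal F=\exp\Big[-\frac{iq}{2}\big(\partial_\phi\otimes\cA\partial_\varrho-\cA\partial_\varrho\otimes\partial_\phi\big)\Big],\qquad q\in\mathbb R,
\end{equation}
with a smooth nonvanishing profile $\cA(\varrho)$. The twist of \cite{probe} corresponds to $\cA=1$. The sign of $q$ is that of \cite{nonpert}, and the opposite convention amounts to $m\to-m$ below. In the coordinates $(t,\hat\varrho,\theta,\phi)$, where $d\hat\varrho=d\varrho/\cA$, the connection and the Ricci tensor are
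\begin{equation}
\begin{split}
\Sigma^\rho_{\mu\nu}&=\tfrac12\, g^{\star\rho\sigma}\star(\partial_\mu g_{\nu\sigma}+\partial_\nu g_{\mu\sigma}-\partial_\sigma g_{\mu\nu}),\\
\hat R_{\nu\rho}&=\partial_\mu\Sigma^\mu_{\nu\rho}-\partial_\nu\Sigma^\mu_{\mu\rho}+\Sigma^\alpha_{\nu\rho}\star\Sigma^\mu_{\mu\alpha}-\Sigma^\alpha_{\mu\rho}\star\Sigma^\mu_{\nu\alpha},
\end{split}
\end{equation}
and the NC Einstein equation of \cite{probe} is
\begin{equation}\label{ncein}
\hat R_{(\nu\rho)}=0 .
\end{equation}
The Schwarzschild metric solves it because it does not depend on $\phi$.

As in \cite{probe,nonpert}, we add a complex perturbation $h_{\mu\nu}\propto e^{im\phi}$, and we put
\begin{equation}
\eps=qm .
\end{equation}
For a background function $\Phi$ one has $\Phi\star h=\Phi_+h$ and $h\star\Phi=\Phi_-h$, where $\Phi_\pm$ is $\Phi$ evaluated at $\hat\varrho\pm\eps/2$ \cite{nonpert}. The linear theory therefore involves two shifted copies $g_\pm$ of the background. We denote their connections by $\Gamma_\pm$ and set $\bar\Gamma=(\Gamma_++\Gamma_-)/2$. The perturbation of the $\star$-inverse metric is $-g_+^{-1}hg_-^{-1}$, so the perturbations of $\Sigma$ and of $\hat R_{(\nu\rho)}$ are
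\begin{align}
S^\rho_{\mu\nu}&=\tfrac12\, g_+^{\rho\sigma}\big(\nabla^-_\mu h_{\nu\sigma}+\nabla^-_\nu h_{\mu\sigma}-\nabla^-_\sigma h_{\mu\nu}\big),\label{S}\\
E_{\nu\rho}&=\partial_\mu S^\mu_{\nu\rho}+(\Gamma_-)^\mu_{\mu\alpha}S^\alpha_{\nu\rho}-2\bar\Gamma^\alpha_{\mu(\nu}S^\mu_{\rho)\alpha}-\nabla^+_{(\nu}S^\mu_{\rho)\mu}.\label{E}
\end{align}
These formulas are exact in $q$. The first three terms of \eqref{E} equal $\bar\nabla_\mu S^\mu_{\nu\rho}+(\Gamma_--\bar\Gamma)^\mu_{\mu\alpha}S^\alpha_{\nu\rho}$. Hence $E_{\nu\rho}$ is a tensor, and we may now change the radial coordinate.

Let $r=\varrho_+$ and $s=\varrho_-$. Following \cite{near,nonpert} we use $r$ as the coordinate, and a prime will mean $d/dr$. Then
\begin{equation}
g_+=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad g_-=-\tf\,dt^2+\frac{s'^2dr^2}{\tf}+s^2d\Omega^2,
\end{equation}
with $f=1-1/r$ and $\tf=1-1/s$. We abbreviate
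\begin{equation}
k=\frac{s'}{s},\qquad \delta=k-\frac1r,\qquad n=\frac{s''}{s'},\qquad p=\frac{\tf'}{2\tf},\qquad w=\frac{\tf}{k}.
\end{equation}
These functions satisfy
\begin{equation}\label{ids}
k'=nk-k^2,\qquad w'=1-nw,\qquad 2pw=1-\tf .
\end{equation}
Apart from those of the unit sphere metric $\Omega_{AB}$, the Christoffel symbols of $g_-$ are
\begin{equation}
\Gamma^t_{tr}=p,\quad \Gamma^r_{tt}=\frac{p\tf^2}{s'^2},\quad \Gamma^r_{rr}=n-p,\quad \Gamma^r_{AB}=-w\,\Omega_{AB},\quad \Gamma^\theta_{r\theta}=\Gamma^\phi_{r\phi}=k .
\end{equation}
Those of $g_+$ follow on setting $s=r$. A bar always denotes the mean of the two values, for example $\bar k=(k+1/r)/2$ and $\bar w=(w+rf)/2$. For $\cA=1$ we have $s=r-\eps$, $\varrho=r-\eps/2$ and $\delta=\eps/(rs)$.

\section{Quantum axial equations}
\label{axial}

The general axial perturbation with $\ell\ge2$ is
\begin{equation}
h_{tA}=h_0X_A,\qquad h_{rA}=h_1X_A,\qquad h_{AB}=h_2X_{AB},
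\end{equation}
where $h_i=h_i(t,r)$, $X_A=\epsilon_A{}^BD_BY_{\ell m}$, $X_{AB}=D_{(A}X_{B)}$ and $D_A$ is the covariant derivative on the sphere. We put $\eta^2=(\ell-1)(\ell+2)$ and $Z^C_{AB}=D_{(A}X_{B)}{}^C-\frac12D^CX_{AB}$. The harmonics obey
\begin{equation}\label{harm}
\begin{gathered}
D^AX_A=0,\qquad D^BD_AX_B=X_A,\qquad D^2X_A=-(\eta^2+1)X_A,\\
D^BX_{AB}=-\tfrac12\eta^2X_A,\qquad Z^B_{BA}=0,\qquad D_CZ^C_{AB}=X_{AB}.
\end{gathered}
\end{equation}
With a dot for $\partial_t$, we introduce the variables
\begin{equation}\label{vars}
\begin{gathered}
\zeta=\frac{h_2}{2s^2},\qquad H_0=h_0-s^2\dot\zeta,\qquad H_1=h_1-s^2\zeta',\\
F=\dot h_1-h_0',\qquad \Psi=F+2kh_0=\dot H_1-H_0'+2kH_0 .
\end{gathered}
\end{equation}
Let $a,b,c$ run over $t,r$, with $(h_t,h_r)=(h_0,h_1)$. The nonzero components of \eqref{S} are
\begin{equation}
\begin{aligned}
S^a_{AB}&=P^aX_{AB},\qquad P^t=-H_0/f,\qquad P^r=f(H_1-2ks^2\zeta),\\
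S^b_{aA}&=g_+^{bc}\big[\tfrac12(\partial_ah_c-\partial_ch_a)-h_c\,\partial_a\ln s\big]X_A,\\
S^A_{ab}&=r^{-2}\,\nabla^-_{(a}h_{b)}\,X^A,\\
S^A_{aB}&=r^{-2}\big[s^2\partial_a\zeta\,X^A{}_B+\tfrac12h_a(D_BX^A-D^AX_B)\big],\\
S^C_{AB}&=r^{-2}\big[h_2Z^C_{AB}+wh_1\Omega_{AB}X^C\big],
\end{aligned}
\end{equation}
where $\nabla^-_a$ refers to the $(t,r)$ part of $g_-$. The traces are $S^\mu_{\mu a}=0$ and $S^\mu_{\mu A}=\tau h_1X_A$, with $\tau=w/r^2-fk$.

At fixed $\eps$ the operator \eqref{E} commutes with $O(3)$. Therefore $E_{ab}=0$, $E_{aA}=E_aX_A$ and $E_{AB}=E_2X_{AB}$. Inserting the components of $S$ and using \eqref{harm} we find
\begin{align}
2E_t={}&(fF)'+\Big[f(n-\bar p+2k-\bar k)+\frac{\bar w}{r^2}-\tau\Big]F-\frac{\bar\Gamma^r_{tt}}{f}\Psi+\Big(\frac{2\bar w}{r^2}-\tau\Big)h_0'
+\frac{2(1-\bar wp)h_0+\eta^2H_0}{r^2},\nonumber\\
2E_r={}&\frac{\dot\Psi}{f}-2(fkh_1)'-fk(n+2\bar p+4k-2\bar k)h_1+\frac{2\bar w}{r^2}\big[h_1'+(p-n)h_1\big]\nonumber\\
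&-(\tau h_1)'+\frac{2\tau}{r}h_1+\frac{2(1-\bar kw)h_1+\eta^2H_1}{r^2},\\
E_2={}&\dot P^t+(P^r)'+(n+\delta)P^r+\frac{2s^2}{r^2}(\bar w\zeta'+\zeta)-\tau h_1 .\nonumber
\end{align}
With \eqref{ids} and \eqref{vars}, the ten linearized equations \eqref{ncein} become
\begin{align}
f\Psi'+c_3\Psi-f\delta\,h_0'+c_0h_0+\eta^2H_0/r^2&=0,\label{e1}\\
\dot\Psi/f-f\delta\,h_1'+c_1h_1+\eta^2H_1/r^2&=0,\label{e2}\\
-\dot H_0/f+(fH_1)'+c_4H_1+s^2(c_2\zeta-f\delta\,\zeta')&=0,\label{e3}
\end{align}
where
\begin{equation}\label{coef}
\begin{aligned}
c_0&=-\tfrac32f'k-4fnk-3fk^2+f\delta p+\frac{3(1+\tf)}{2r^2},\\
c_1&=-\tfrac32f'k-f(n+k)\Big(2k+\frac1r\Big)-f\delta p+\frac{3(1-\tf)}{2r^2}+\frac{3w}{r^3},\\
c_2&=-2f'k-4fnk-2fk^2-2f\delta k+\frac{2}{r^2},\\
c_3&=\tfrac12f'+fn+\tfrac52fk-\frac{w}{2r^2}-\frac p2\Big(f+\frac{\tf^2}{fs'^2}\Big),\\
c_4&=f(n+\delta+k)-\frac{w}{r^2}.
\end{aligned}
\end{equation}
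There are two checks on these equations, both with $h_2=0$. For $\cA=1$, multiply \eqref{e1}, \eqref{e2} and \eqref{e3} by $-2\varrho^4$, $-2\varrho^4(\varrho-1)^2$ and $\varrho^2$ respectively, and expand to first order in $\eps$ at fixed $\varrho$. The result is the $t\phi$, $r\phi$ and $\theta\phi$ equations of \cite{probe}. For general $\cA$, Eq.~\eqref{e3} agrees with the all-orders equation (21) of \cite{nonpert} after the change of radial coordinate.

At $\eps=0$ the functions $\delta$, $c_0$, $c_1$, $c_2$, $c_4$ and $c_3-2f/r$ vanish. Then $\zeta$ drops out, which is the classical gauge freedom. For $\eps\neq0$ it remains in the equations. To make sure that the growth we find cannot be undone by a classical diffeomorphism, we measure the perturbation by the Regge-Wheeler amplitude in its gauge invariant form \cite{gs},
\begin{equation}\label{inv}
\hat h=h_1-\varrho^2\Big(\frac{h_2}{2\varrho^2}\Big)'=H_1+2s^2\Big(\frac{\varrho'}{\varrho}-k\Big)\zeta .
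\end{equation}
For $\cA=1$ this is $\hat h=H_1-\eps s\zeta/\varrho$.

We now eliminate $H_0$. Let $x=r-\frac32+\ln(2r-2)$, so that $\partial_x=f\partial_r$ and the photon sphere of $g_+$ is at $x=0$. Put $u=fH_1$, $U=(u,\zeta)$ and
\begin{equation}
V=\frac{f}{r^2}=V_0-V_2x^2+O(x^3),\qquad V_0=\frac4{27},\qquad V_2=\frac{16}{729}.
\end{equation}
The point $x=0$ is the only critical point of $V$. Equations \eqref{e3} and \eqref{e2} say that $\dot H_0=\Theta[U]$ and $\dot\Psi=\Pi[U]$, where
\begin{equation}
\Theta=u_x+c_4u+fs^2(c_2\zeta-\delta\zeta_x),\qquad
\Pi=-\frac{\eta^2u}{r^2}+(\delta\partial_x-c_1-\delta f')(u+s^2\zeta_x).
\end{equation}
Differentiating the definition of $\Psi$ and Eq.~\eqref{e1} in time gives a closed system for $U$,
\begin{align}
\ddot u-\Theta_x+2fk\Theta-f\Pi&=0,\label{U}\\
\Pi_x+c_3\Pi+\eta^2\Theta/r^2+(c_0-\delta\partial_x)(\Theta+s^2\ddot\zeta)&=0.\label{Z}
\end{align}
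Conversely, \emph{every solution $U$ of \eqref{U} and \eqref{Z} generates a solution of all ten linearized equations}, namely
\begin{equation}\label{recon}
h_0=\Theta[U]+s^2\ddot\zeta,\qquad h_1=\dot u/f+s^2\dot\zeta',\qquad h_2=2s^2\dot\zeta .
\end{equation}
Indeed, for this metric $H_0=\Theta[U]$, and the pair $(fH_1,h_2/2s^2)$ equals $\dot U$, so \eqref{e3} holds. By \eqref{U} we have $\Psi=\Pi[U]$, which gives \eqref{e2}. Finally, \eqref{e1} is \eqref{Z}. The potentials of \cite{probe,nonpert} come from \eqref{U} alone, with $\zeta=0$.

Only the leading terms of the system are needed explicitly. Let $\mathcal O_j$ stand for any differential operator in $x$ of order at most $j$, with smooth coefficients that do not depend on $\ell$. In \eqref{U} the two terms $\pm f\delta s^2\zeta_{xx}$ cancel. In \eqref{Z} the terms $\pm\eta^2u_x/r^2$ cancel, and so do the terms $\pm\delta u_{xx}$. After dividing \eqref{Z} by $-\delta s^2$ we are left with
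\begin{align}
\ddot u-u_{xx}+\eta^2Vu&=\mathcal O_1u+\mathcal O_1\zeta,\label{U2}\\
(\partial_x+a)\ddot\zeta-\zeta_{xxx}+\eta^2V(\partial_x+b)\zeta&=\eta^2\gamma_1u+\mathcal O_1u+\mathcal O_2\zeta,\label{Z2}
\end{align}
where
\begin{equation}
a=2fk-\frac{c_0}{\delta},\qquad b=-\frac{c_2}{\delta},\qquad \gamma_1=\frac{2f/r-c_3+c_4}{\delta\,r^2s^2}.
\end{equation}
Any $\mathcal O_j$ can be written as $(\partial_x+a)\mathcal O_{j-1}+\mathcal O_0$, and
\begin{equation}
V(\partial_x+b)\zeta=(\partial_x+a)(V\zeta)-\gamma_2\zeta,\qquad \gamma_2=V_x+V(a-b).
\end{equation}
We may thus factor $\partial_x+a$ out of \eqref{Z2} and call $y$ the expression on which it acts. The system takes its final form
\begin{equation}\label{sys}
\begin{split}
\ddot U-U_{xx}+\eta^2VU&=B_1U_x+B_0U+y\,e_2,\\
y_x+ay&=(\eta^2\gamma+\gamma_0)\cdot U .
\end{split}
\end{equation}
Here $e_2=(0,1)$ and $\gamma=(\gamma_1,\gamma_2)$. The matrices $B_0,B_1$ and the vector $\gamma_0$ are smooth and independent of $\ell$.

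The instability will be driven by the number $\gamma_*=\gamma_2(0)=V_0\,(a-b)|_{x=0}$. From \eqref{coef},
\begin{equation}
\delta\,(a-b)=fk^2-\tfrac12f'k-f\delta p+\frac{1-3\tf}{2r^2}.
\end{equation}
At $r=3/2$ we have $f=1/3$ and $f'=2f/r$, and hence
\begin{equation}\label{gstar}
\frac{\gamma_*}{V_0}=\left[\frac{k-p}{3}+\frac{2(f-\tf)}{3\delta}\right]_{r=3/2}.
\end{equation}

From now until Sec.~\ref{other} we take $\cA=1$. The coefficients are then smooth on the interval $I$ where $r>1$ and $s>1$. For $\eps\le1/3$ this interval contains $[-\frac12,\infty)$, because $r=4/3$ corresponds to $x<-\frac12$. We have $a=5f/s+3/r-fp$, $b=4f/s+2/r$, and
\begin{equation}\label{gpos}
\frac{\gamma_*}{V_0}=\frac23-\frac{4\eps}{3(3-2\eps)(1-2\eps)}\ \ge\ \frac{2}{21}\qquad\text{for }\eps\le\frac13 .
\end{equation}
Notice that $\gamma_*$ does not tend to zero with $\eps$.

Two observations will make our estimates uniform in $\eps$. All coefficients of \eqref{Z} vanish at $\eps=0$, and $\delta=\eps/(rs)$, so the coefficients of \eqref{sys} extend smoothly through $\eps=0$. In addition, the coefficients of $\zeta$ and $\zeta_x$ in \eqref{U2} are $O(\eps)$.

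\section{Growth at the photon sphere}
\label{growth}

Fix $d,T>0$ with $d+T\le\frac12$. We call a smooth solution on $[0,T]\times I$ \emph{admissible} if it vanishes for $x\le-d-t$. Such a solution is zero near the horizon, so no choice of horizon boundary condition enters the discussion. In \eqref{sys} admissibility means that $y$ is obtained by integrating from the left with zero initial value.

Smooth data $(U,\dot U)$ that vanish for $x\le-d$ determine exactly one admissible solution of \eqref{sys}. Its value at $(t,x)$ depends only on the data and the coefficients in $[-d-T,x+t]$. To see this, choose $x_1>0$ and a compact interval $J\subset I$ that contains $[-d-T,x_1]$ in its interior. Multiply the data, $B_0$, $B_1$, $e_2$, $\gamma$ and $\gamma_0$ by a cutoff that is supported inside $J$ and equals one on $[-d-T,x_1]$. Extend $V$ from $J$ to a smooth positive function that is constant for large $|x|$. We call the result the \emph{truncated system}.

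The right hand side of its wave equation is a bounded map $H^{j+1}(\mathbb R)\to H^j(\mathbb R)$ for every $j$, so Picard iteration converges to a smooth solution. Since $y(x)$ involves only points to the left of $x$, every iterate spreads to the left with speed at most one. This gives the support property. For the same reason the usual energy estimate on the half line $x\le x_1-t$ closes, and Gronwall's inequality gives uniqueness and the stated dependence. The solutions for different $x_1$ therefore agree where they should, and we let $x_1\to\infty$.

Let $\|h\|_j$ be the supremum over $I$, at $t=0$, of the moduli of $h_i$, $\dot h_i$ and their $x$-derivatives up to order $j$. Let
\begin{equation}
\mathcal G(h)=\max\big\{|\hat h(t,x)|:\ 0\le t\le T,\ |x|\le d\big\}.
\end{equation}
We can now state the main result.

\medskip
\noindent\textbf{Theorem.} \emph{Let $\cA=1$, let $d,T$ be as above and let $\eps_0>0$. There are positive constants $\beta$, $C$, $C_j$ and $\ell_0$, depending only on $d$, $T$ and $\eps_0$, such that the following holds whenever $\eps=qm\in[-\eps_0,\frac13]$, $\eps\neq0$ and $\ell\ge\max(\ell_0,|m|)$.}

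\emph{(i) The linearized NC Einstein equation has an admissible axial solution of multipole $(\ell,m)$ with}
\begin{equation}\label{lower}
\|h\|_j\le C_j\,e^{-\beta\ell^{1/3}}\quad\text{for all }j,\qquad \mathcal G(h)\ge|\eps|\,e^{\beta\ell^{1/3}} .
\end{equation}
\emph{Its initial data are $O(r^{-6})$ at infinity.}

\emph{(ii) Every admissible axial solution of multipole $(\ell,m)$ satisfies}
\begin{equation}\label{upperb}
\mathcal G(h)\le e^{C\ell^{1/3}}\|h\|_2 .
\end{equation}

\medskip
Every $q\neq0$ is covered, since we can choose $m=\pm1$ with $qm<0$. In general relativity, by contrast, the positive conserved energy of the Regge-Wheeler equation bounds $\mathcal G(h)/\|h\|_2$ by a power of $\ell$.

The scaling used in the proof of (i) can be motivated as follows. Freeze the coefficients of \eqref{sys} at $x=0$, drop $u$ and the lower order terms, and take $\zeta\propto e^{\lambda t+iKx}$. Then $\lambda^2=-\eta^2V_0-K^2-i\eta^2\gamma_*/K$. The last two terms are comparable when $K\sim\eta^{2/3}$, and there $\re\lambda\sim\eta^{1/3}$. We now construct an exact solution on this scale.

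Put $N=\eta^{1/3}$, $x=\xi/N$ and $\xi_0=\operatorname{sgn}\gamma_*$. Define $\lambda$ by
\begin{equation}\label{lam}
\lambda^2=-N^6V_0+N^4z,\qquad z=V_2-1-i\gamma_*,\qquad \re\lambda>0 .
\end{equation}
Expanding the square root gives
\begin{equation}\label{rate}
\sigma\equiv\re\lambda=\frac{|\gamma_*|}{2\sqrt{V_0}}\,N+O(N^{-1}).
\end{equation}
We look for a local solution $e^{\lambda t}(U(x),y(x))$ of \eqref{sys}. In the variables
\begin{equation}
Y=\Big(\frac{Nu}{\eps},\ \frac{u_\xi}{\eps},\ \zeta,\ \frac{\zeta_\xi}{N},\ \frac{y}{N^4}\Big)
\end{equation}
the system reads $N^{-1}Y_\xi=[M(\xi)+O(N^{-1})]Y$ for bounded $\xi$, with
\begin{equation}
M=\begin{pmatrix}0&1&0&0&0\\ Q&0&0&0&0\\ 0&0&0&1&0\\ 0&0&Q&0&-1\\ 0&0&\gamma_*&0&0\end{pmatrix},\qquad Q=z-V_2\xi^2 .
\end{equation}
Here we used $\lambda^2+\eta^2V=N^4Q+O(N^3)$ and $\gamma_2=\gamma_*+O(N^{-1})$. The largest couplings between $u$ and $\zeta$ are $\eta^2\gamma_1u$ in the equation for $y$ and $O(\eps)\zeta_x$ in the equation for $u$. With the above normalization both belong to the remainder, uniformly in $\eps$.

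The eigenvalues $\kappa$ of $M$ solve
\begin{equation}
(\kappa^2-Q)(\kappa^3-Q\kappa+\gamma_*)=0 .
\end{equation}
At $\xi_0$ we have $Q=-1-i\gamma_*$, and the cubic factorizes as $(\kappa-i)(\kappa^2+i\kappa+i\gamma_*)$. Since $\gamma_*$ is real and nonzero, neither $\kappa^2-Q$ nor $\kappa^2+i\kappa+i\gamma_*$ has a root on the imaginary axis. Thus $\kappa=i$ is a simple eigenvalue, and it is the only imaginary one. Let $\kappa(\xi)$ be its continuation. Differentiating the cubic we get
\begin{equation}\label{bracket}
\kappa_\xi(\xi_0)=\frac{-2iV_2\xi_0}{-2+i\gamma_*},\qquad \re\kappa_\xi(\xi_0)=-\frac{2V_2|\gamma_*|}{4+\gamma_*^2}<0 .
\end{equation}
This is the sign condition under which a WKB solution is localized \cite{davies,dsz}.

An exact solution that follows this eigenvalue is obtained by Levinson's method \cite{lev}. On a short interval $|\xi-\xi_0|\le\vartheta$ choose a smooth invertible matrix $\mathcal T$, with first column $(0,0,1,\kappa,Q-\kappa^2)$, such that
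\begin{equation}
\mathcal T^{-1}(M-\kappa)\mathcal T=0\oplus M_-\oplus M_+ .
\end{equation}
The spectra of $M_-$ and $M_+$ lie in the open left and right half planes. After a constant change of basis in each block, and after shrinking $\vartheta$, the Hermitian parts of $\pm M_\pm$ are uniformly positive. Write
\begin{equation}
Y=\exp\Big(N\int_{\xi_0}^\xi\kappa\,d\xi\Big)\,\mathcal T\,v,\qquad v=(v_0,v_-,v_+).
\end{equation}
Then $v_\xi=N(0\oplus M_-\oplus M_+)v+\mathcal Bv$, with $\mathcal B$ bounded independently of $N$. We impose $v_0(\xi_0)=1$, $v_-(\xi_0-\vartheta)=0$ and $v_+(\xi_0+\vartheta)=0$, and pass to the integral equation. The propagators of $v_\pm$ are bounded by $e^{-cN|\xi-\xi'|}$ in the directions in which they are used. The integral operator therefore has norm $O(\vartheta+N^{-1})$ on continuous functions. For a small fixed $\vartheta$ and large $N$ it is a contraction, and we obtain a solution with $v_0=O(1)$ and $v_\pm=O(N^{-1})$.

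At the point $x_*=\xi_0/N$ this solution has
\begin{equation}\label{center}
\zeta(x_*)=1+O(N^{-1}),\qquad u(x_*)=O(\eps N^{-2}).
\end{equation}
By \eqref{bracket}, for small $\vartheta$ there is $\beta_1>0$ such that
\begin{equation}\label{decay}
Y=O(1)\quad\text{for }|\xi-\xi_0|\le\vartheta,\qquad Y=O(e^{-\beta_1N})\quad\text{for }\vartheta/2\le|\xi-\xi_0|\le\vartheta .
\end{equation}
Differentiating the equation shows that each derivative of $Y$ obeys the same bounds up to a power of $N$. The matrix $M$ depends on $\eps$ only through $\gamma_*$, which stays in a compact subset of $(0,\infty)$ by \eqref{gpos}. All constants can therefore be taken independent of $\eps$.

It remains to turn the local solution into a global one. Let $\chi(\xi)$ be a cutoff supported in $|\xi-\xi_0|<\vartheta$ and equal to one for $|\xi-\xi_0|\le\vartheta/2$. For large $N$ its support lies in $|x|<d$. The function $e^{\lambda t}\chi U$ solves \eqref{sys}, with $y$ integrated from the left, up to a source $e^{\lambda t}\mathcal S$ in the first equation. Explicitly,
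\begin{equation}
\mathcal S=-2\chi_xU_x-\chi_{xx}U-\chi_xB_1U+y_1e_2,\qquad (\partial_x+a)y_1=\chi_x\,y,
\end{equation}
where $y_1$ vanishes to the left of the support of $\chi$. By \eqref{decay}, each derivative of $e^{\beta_1N}\mathcal S$ is bounded on compact sets by a power of $N$.

Let $\chi_1(x)$ be a fixed cutoff that equals one for $x\le d+T$ and vanishes for large $x$. Let $U_1$ and $U_2$ be the exact admissible solutions of \eqref{sys} with initial data $(\chi U,\lambda\chi U)$ and $(0,e^{\beta_1N}\chi_1\mathcal S)$. The cutoff $\chi_1$ has no effect at $x_*$ for $t\le T$. The time derivative of Duhamel's formula thus gives
\begin{equation}\label{duh}
\lambda e^{\lambda T}U(x_*)=\dot U_1(T,x_*)+e^{-\beta_1N}\int_0^Te^{\lambda(T-t)}\,\dot U_2(t,x_*)\,dt .
\end{equation}

Let $h^{(1)}$ and $h^{(2)}$ be the metric perturbations \eqref{recon} generated by $U_1$ and $U_2$. Their amplitudes $\hat h$ are obtained by applying the map $(u,\zeta)\mapsto u/f-\eps s\zeta/\varrho$ to $\dot U_1$ and $\dot U_2$. We apply this map to \eqref{duh}. By \eqref{center}, and since $|\lambda|\to\infty$, the left hand side has modulus at least $2|\eps|e^{\sigma T}$ for large $N$. Hence
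\begin{equation}
2|\eps|e^{\sigma T}\le\mathcal G(h^{(1)})+e^{\sigma T-\beta_1N}\,\mathcal G(h^{(2)}).
\end{equation}
By \eqref{rate} there is $\beta>0$ with $\min(\sigma T,\beta_1N)\ge3\beta N$. One of the two solutions therefore has $\mathcal G\ge|\eps|e^{3\beta N}$.

The initial data of $h^{(1)}$ and $h^{(2)}$ contain at most three time derivatives of $U_1$ and $U_2$. These are given by \eqref{sys} at the cost of powers of $N$. To the right of the support of the data for $U_1$ and $U_2$, only $y$ and $\dot y$ contribute, and they are multiples of
\begin{equation}
\exp\Big(-\int a\,dx\Big)=\frac{\tf^{1/2}}{s^5(r-1)^3}.
\end{equation}
The metric data are thus $O(r^{-6})$ with all derivatives, and each norm $\|\cdot\|_j$ is bounded by a power of $N$. We multiply the growing solution by $e^{-2\beta N}$ and use $N\ge\ell^{1/3}$. This proves (i).

As a consequence, \emph{there are arbitrarily small smooth initial data, satisfying the constraints, for which no admissible solution with azimuthal number $m$ exists on any time interval.} To construct them, fix $\eps$ and apply (i) with times $T_i\to0$. Choose $\ell_1<\ell_2<\dots$ so large that the $i$th solution has $\ell_i^{\,i}\|h\|_i\le2^{-i}$, while $|\hat h|\ge i$ somewhere in $[0,T_i]\times[-d,d]$. The derivatives of the normalized harmonics grow polynomially in $\ell$, so the sum of the initial data converges in $C^\infty$, and we may multiply it by any small constant. It satisfies the constraints because each term does. Suppose it had a smooth admissible evolution. By uniqueness, its amplitudes $\hat h$ at the multipoles $\ell_i$ would be those just constructed, which are unbounded as $i\to\infty$. This is impossible for the harmonic coefficients of a smooth tensor on a compact set.

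\section{Upper bound on the growth}
\label{upper}

We turn to (ii). By the domain of dependence property it suffices to study the truncated system with $x_1=d+T$. We absorb the factor $\exp\int a\,dx$ into $y$ and add a source $\mathcal S$. After a Laplace transform in time the system becomes
\begin{equation}\label{res}
-U_{xx}+ZU=G+\mathcal S,\qquad G=B_1U_x+B_0U+y\,\tilde e,\qquad y_x=\eta^2\tilde\gamma\cdot U,
\end{equation}
where $Z=\lambda^2+\eta^2V$ and $y=0$ at the left end of $J$. The coefficients $B_0$, $B_1$, $\tilde e$ and $\tilde\gamma$ are supported inside $J$ and bounded in $C^1$, uniformly in $\eta$ and $\eps$. We estimate solutions $U\in H^2(\mathbb R)$ in the half plane
\begin{equation}\label{half}
\sigma=\re\lambda\ge K\eta^{1/3},
\end{equation}
where $K\ge1$ will be chosen last. Constants $C$ and $c$ do not depend on $\lambda$, $\eta$, $\eps$ or $K$ until that choice is made.

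In the product $Z=(\lambda+i\eta\sqrt V)(\lambda-i\eta\sqrt V)$ both factors have modulus at least $\sigma$, and one has modulus at least $\eta\sqrt V$. Also $|Z_x|\le C\eta^2$. The function $W=\eta^2/|Z|$ therefore satisfies
\begin{equation}\label{W}
W\le C\eta/\sigma,\qquad |W_x|\le CW^2,\qquad W\le\frac{C}{|V-V_\lambda|+\eta^{-2/3}},
\end{equation}
where $V_\lambda=-\re(\lambda^2)/\eta^2$. The only critical point of $V$ in $J$ is nondegenerate. Hence the set $\{x\in J:|V-V_\lambda|\le\alpha\}$ has measure at most $C\sqrt\alpha$, whatever the value of $V_\lambda$. Summing over the levels $\alpha=2^j\eta^{-2/3}$, $j\ge0$, we obtain
\begin{equation}\label{intW}
\int_JW\,dx\le C\eta^{1/3}.
\end{equation}
Let $\varphi$ vanish to the left of $J$, with $\varphi_x=\Lambda W$ on $J$ and $\varphi_x=0$ elsewhere. In the next three estimates $\|\cdot\|$ is the $L^2$ norm with weight $e^{-2\varphi}$, and
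\begin{equation}
\mathcal N^2=\|U_x\|^2+(|\lambda|^2+\eta^2)\|U\|^2 .
\end{equation}

We first estimate $y$. For $\tilde y=y-\eta^2\tilde\gamma\cdot U_x/Z$, Eq.~\eqref{res} gives
\begin{equation}
\tilde y_x=\frac{\eta^2}{Z}\,\tilde\gamma\cdot(G+\mathcal S)-\Big(\frac{\eta^2\tilde\gamma}{Z}\Big)_x\cdot U_x .
\end{equation}
It follows that $|\tilde y_x|\le CW(|\tilde y|+P)$, with $P=(1+W)|U_x|+|U|+|\mathcal S|$. Using $|W_x|\le CW^2$ and fixing $\Lambda$ large, we find on $J$
\begin{equation}
\Big(\frac{e^{-2\varphi}|\tilde y|^2}{W}\Big)_x\le e^{-2\varphi}\big[(C-2\Lambda)|\tilde y|^2+C|\tilde y|P\big]\le e^{-2\varphi}\big(P^2-|\tilde y|^2\big).
\end{equation}
Since $\tilde y$ vanishes at the left end of $J$, integration shows that its norm on $J$ is at most $\|P\|$. Therefore
\begin{equation}\label{est1}
\|G\|\le C\big(\|WU_x\|+\mathcal N+\|\mathcal S\|\big).
\end{equation}

Next we multiply the first equation of \eqref{res} by $\lambda^*U^*e^{-2\varphi}$, integrate and take the real part. This yields
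\begin{equation}
c\,\sigma\mathcal N^2\le|\lambda|\,\|U\|\big(2\Lambda\|WU_x\|+\|G\|+\|\mathcal S\|\big),
\end{equation}
and with \eqref{est1},
\begin{equation}\label{est2}
\sigma\mathcal N\le C\big(\|WU_x\|+\mathcal N+\|\mathcal S\|\big).
\end{equation}

Finally we multiply the same equation by $W^2U^*e^{-2\varphi}$ and integrate. We have $W^2|Z|=\eta^2W$ and $|(W^2e^{-2\varphi})_x|\le CW^3e^{-2\varphi}$. With \eqref{W}, \eqref{est1} and $\|U\|\le\mathcal N/\eta$ we get
\begin{equation}
\|WU_x\|^2\le C\frac\eta\sigma\,\mathcal N^2+C\frac{\eta}{\sigma^2}\,\mathcal N\big(\|WU_x\|+\mathcal N+\|\mathcal S\|\big).
\end{equation}
In the half plane \eqref{half}, $\eta/\sigma^2\le(\eta/\sigma)^{1/2}\le K^{-3/2}\sigma$. Hence
\begin{equation}\label{est3}
\|WU_x\|\le C\big(K^{-3/2}\sigma\mathcal N+\mathcal N+\|\mathcal S\|\big).
\end{equation}
We insert \eqref{est3} into \eqref{est2} and fix $K$ large. The result is $\sigma\mathcal N\le C\|\mathcal S\|$. By \eqref{intW} the weight can be removed at the cost of a factor $e^{C\eta^{1/3}}$, so that
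\begin{equation}\label{resolvent}
\|U_x\|_{L^2}+(|\lambda|+\eta)\|U\|_{L^2}\le e^{C\eta^{1/3}}\|\mathcal S\|_{L^2}.
\end{equation}

The operator $U\mapsto\mathcal S$ from $H^2$ to $L^2$ is holomorphic in $\lambda$ and invertible for large real $\lambda$. By \eqref{resolvent}, the set where it is invertible is closed as well as open in \eqref{half}, so it is the whole half plane. Let
\begin{equation}
\mathcal E(t)^2=\int\big(|\dot U|^2+|U_x|^2+\eta^2V|U|^2\big)\,dx .
\end{equation}
For the solution with zero initial data and a source supported in $0\le t\le T$, the Paley-Wiener and Plancherel theorems on the line $\re\lambda=K\eta^{1/3}$ give
\begin{equation}\label{time}
\int_0^T\mathcal E(t)^2\,dt\le e^{C\eta^{1/3}}\int_0^T\|\mathcal S(t)\|^2_{L^2}\,dt .
\end{equation}

Now consider a source free solution with arbitrary data. Subtract from it the solution of $\ddot U-U_{xx}+\eta^2VU=0$ with the same data, for which $\mathcal E$ is conserved. The difference has zero data and a source of norm at most $C\eta\,\mathcal E(0)$, so \eqref{time} applies to it. Together with the elementary inequality $\mathcal E(t)\le\mathcal E(0)+C\eta\int_0^t\mathcal E$, this gives
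\begin{equation}
\mathcal E(t)\le e^{C\eta^{1/3}}\mathcal E(0),\qquad 0\le t\le T .
\end{equation}
For an admissible metric perturbation, $U=(fH_1,h_2/2s^2)$ solves \eqref{sys}, and its truncated data satisfy $\mathcal E(0)\le C\eta\|h\|_2$. The Sobolev inequality gives $|\hat h(t,x)|\le C\mathcal E(t)$ for $|x|\le d$. This proves (ii).

\section{Other twists}
\label{other}

Equations \eqref{sys} and \eqref{gstar} hold for any profile in \eqref{twist}, wherever $\delta\neq0$. Suppose that
\begin{equation}\label{generic}
\cA\neq0\quad\text{and}\quad\cA\neq\varrho\,\frac{d\cA}{d\varrho}\qquad\text{at }\varrho=\frac32 .
\end{equation}
Near the photon sphere $s=r-\eps\cA(r)+O(\eps^2)$ and $\varrho=r-\eps\cA(r)/2+O(\eps^2)$. It follows that
\begin{equation}
\delta=\eps\,\frac{\cA-r\cA'}{r^2}+O(\eps^2),\qquad f-\tf=\frac{\eps\cA}{r^2}+O(\eps^2),\qquad \frac{\varrho'}{\varrho}-k=-\frac\delta2+O(\eps^2).
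\end{equation}
Since $k-p=O(\eps)$ at $r=3/2$, Eq.~\eqref{gstar} becomes
\begin{equation}
\frac{\gamma_*}{V_0}=\frac23\,\frac{\cA}{\cA-r\cA'}\bigg|_{r=3/2}+O(\eps).
\end{equation}
For small $\eps\neq0$, three quantities are thus bounded away from zero on a fixed neighborhood of $x=0$: the ratio $\delta/\eps$, the number $\gamma_*$, and the coefficient of $\eps\zeta$ in \eqref{inv}. Apart from the falloff at infinity, these are the only properties of the twist used in Secs.~\ref{growth} and \ref{upper}, and both signs of $\gamma_*$ were allowed there. We conclude that \emph{under \eqref{generic}, for small $d$, $T$ and $\eps\neq0$, the bounds \eqref{lower} and \eqref{upperb} hold with $I$ replaced by a neighborhood of the photon sphere.}

This includes the twist $\cA=1-1/\varrho$ of \cite{nonpert}, which is of Moyal type in the tortoise coordinate and has $\gamma_*/V_0\to-2/3$. That twist does not displace the horizon, so the instability is not caused by the horizon singularities of the $\cA=1$ model.

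\section{Conclusion}

We have shown that the Schwarzschild black hole is linearly unstable as a solution of the NC Einstein equation of \cite{probe}, for every nonzero value of the NC parameter. The worst amplification of an axial multipole in a fixed short time lies between $\exp(c\,\ell^{1/3})$ and $\exp(C\ell^{1/3})$. No estimate that loses a finite number of derivatives can hold, and there are smooth data with no smooth admissible evolution. The growth is carried by the amplitude that is pure gauge in general relativity. After the deformation it obeys the third order equation \eqref{Z2} and enters the gauge invariant amplitude \eqref{inv}. This is why an analysis with $h_2=0$ does not see it.

The smallness of the NC parameter gives little protection. The constants in the Theorem do not depend on $\eps$, which enters \eqref{lower} only as a prefactor. An amplitude of order one is reached as soon as $\ell\ge\ell_0$ and
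\begin{equation}
\ell\ge\beta^{-3}\ln^3\frac{R}{|qm|},
\end{equation}
where we have restored the Schwarzschild radius. As $q\to0$ at fixed $m$, the corresponding wavelength $R/\ell$ is far larger than $|q|$. A cutoff at the NC length scale would therefore not remove the instability.

The result concerns the linearized equation, with the $\star$-products summed exactly and with complex modes of definite $m$, as in \cite{nonpert}. It does not alter the frequencies computed from the potentials of \cite{probe,polar}, and it does not decide whether the complete system has a growing QNM at fixed $\ell$. We have not treated the polar sector, twists that involve $\partial_t$, or the $\kappa$-type profile $\cA\propto\varrho$, for which $\delta$ vanishes identically. For a radius-angle twist with $\cA\neq0$ at the photon sphere, our result shows that the axial problem can be locally well posed at small $\eps$ only if $\cA=\varrho\,d\cA/d\varrho$ there. The $\kappa$-type twist meets this condition for black holes of every mass, which makes it the natural case to examine next.

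\end{document}
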